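# Relative Weight Filtrations and Free Quotients of Surface Groups

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Filtrations and Gradings. 3. The Free Quotient of a Curve System. 4. The Kernel of the Johnson Homomorphism. 5. Parabolic Subgroups. 6. Mapping Classes that Preserve a Free Quotient.

## 1. Introduction

In [H08], Hain studied a filtration $M^\gamma_\bullet$ of the relative completion $\mathcal G_{S,D}$ of the mapping class group $\Gamma_{S,D}$. It is attached to a system $\gamma$ of disjoint simple closed curves on a decorated surface $(S,D)$. He proposed the groups $M_0^\gamma\mathcal G_{S,D}$ as analogues of parabolic subgroups. A maximal parabolic subgroup of a symplectic group is the stabilizer of an isotropic subspace. The aim of this paper is to find the object that plays this role for $M_0^\gamma\mathcal G_{S,D}$.

Hain found it when $\gamma$ is a pants decomposition and $\#D=1$. In that case $\gamma$ determines a handlebody $U$, and he proved that $\Gamma_{S,D}\cap M_0^\gamma\mathcal G_{S,D}$ is the handlebody group of $U$. He also proved that $M^\gamma_\bullet$ and $U$ determine each other [H08, Thm. 10.3, Cor. 10.6].

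In general the object is a free quotient of $\pi=\pi_1(S)$. Let $S$ have genus $g\ge2$. Collapsing $S$ onto the dual graph of $\gamma$ gives a surjection from $\pi$ to a free group, whose rank $r\le g$ we call the *rank* of $\gamma$. Denote its kernel by $K_\gamma$ and the stabilizer of $K_\gamma$ in $\Gamma_{S,D}$ by $P_\gamma$. In Theorem 5.1 we prove, for every $D$, that
$$
\Gamma_{S,D}\cap M_0^\gamma\mathcal G_{S,D}=P_\gamma,\qquad\qquad
M^\gamma_\bullet=M^{\gamma'}_\bullet\iff K_\gamma=K_{\gamma'},
$$
provided that $r\ne g-1$ or $g=2$. Hain's theorem is the case $r=g$, $\#D=1$.

The difficulty is that the completion is not known to act faithfully on the Malcev Lie algebra $\mathfrak p$ of $\pi$. Hain got around this by using generators of the handlebody group. We instead bound the kernel. Theorem 4.1 says that, for all $g\ge3$ and all $m$, every irreducible symplectic module $V_\lambda$ in the weight $-m$ part of the kernel of $\mathfrak g_{S,x}\to\operatorname{Der}\mathfrak p$ satisfies
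$$
\lambda_1+\dots+\lambda_{g-2}\le m.
$$
The closest earlier results are stable ones. Kupers and Randal-Williams [KR] showed that the kernel of this Johnson homomorphism stably consists of trivial modules. Naef and Willwacher [NW] proved injectivity for $g\ge 3m$, for surfaces with one boundary component. Our application needs all weights in a fixed genus.

One case is left open. When $r=g-1$ and $g\ge3$, we obtain the inclusion $P_\gamma\subseteq M_0^\gamma\mathcal G_{S,x}$ only modulo the kernel of the action on $\mathfrak p$. The opposite inclusion holds in every rank. So do the implication $M^\gamma_\bullet=M^{\gamma'}_\bullet\Rightarrow K_\gamma=K_{\gamma'}$ and the classification of the filtrations of $\mathfrak p$.

Section 6 concerns the set $C$ of mapping classes that extend to some handlebody. Hain [H08, Thm. 11.1] showed that $C\cap W_{-m}\mathcal G_{S,D}$ is not Zariski dense in $W_{-m}\mathcal G_{S,D}$ in three ranges: $m\ge4$ when $g=3$, $m\ge2$ when $4\le g\le6$, and $m\ge1$ when $g\ge7$. Jorgensen [J] independently obtained similar results. Maher and Schleimer [MS] later found, for all $g\ge2$, elements of every term of the Johnson filtration that act loxodromically on the compression body graph. Their theorem does not address Zariski closures.

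We prove in Theorem 6.1 that *the Zariski closure of $C$ has infinite codimension in $\mathcal G_{S,D}$ for every $g\ge2$*. This gives Hain's conclusion for all $g\ge2$ and all $m\ge0$, and in every coset of $W_{-m}\mathcal G_{S,D}$. When $g\ge3$, the codimension grows exponentially with the weight. The same method handles the mapping classes that preserve a free quotient of any given rank $r\ge2$, and the bound $r\ge 2$ is sharp. No rank is excluded there.

**Convention 1.1.** Throughout, $S$ is closed and oriented of genus $g\ge2$, and $D$ is a finite set of points and non-zero tangent vectors. We put $H=H_1(S;\mathbb Q)$. For a subgroup $\mathcal H$ of $\mathcal G_{S,D}$, the notation $\Gamma_{S,D}\cap\mathcal H$ means its inverse image in $\Gamma_{S,D}$. We omit the subscript $(S,D)$ when $D$ is a single point $x$, the base point of $\pi$. Free Lie algebras are denoted by $\mathbb L$ and lower central series by $L^\bullet$.

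## 2. Filtrations and Gradings

### 2.1 Known Results

The group $\mathcal G_{S,D}$ is an extension of $\mathrm{Sp}(H)$ by a prounipotent group $\mathcal U_{S,D}$, in which the Torelli group $T_{S,D}$ is Zariski dense. The Lie algebras of $\mathcal G_{S,D}$ and $\mathcal U_{S,D}$ are $\mathfrak g_{S,D}$ and $\mathfrak u_{S,D}$. We use the following results.

**(A) Weight filtrations** [H97], [H08, §6]. The Lie algebras $\mathfrak g_{S,D}$ and $\mathfrak p$ have weight filtrations $W_\bullet$, with $W_{-1}\mathfrak g_{S,D}=\mathfrak u_{S,D}$. The surjection $\mathfrak g_{S,D}\to\mathfrak g_S$ and the action $\mathfrak g\to\operatorname{Der}\mathfrak p$ are strict. For a symplectic basis $a_i,b_i$ of $H$,
$$
\mathfrak P:=\operatorname{Gr}^W\mathfrak p=\mathbb L(H)/(\theta),\qquad \theta=\sum_i[a_i,b_i].
$$
If $g\ge3$, then $\operatorname{Gr}^W\mathfrak u$ is generated by $\operatorname{Gr}^W_{-1}\mathfrak u=\Lambda^3H$. Here $u\wedge v\wedge w$ acts on $\mathfrak P$ by
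$$
z\mapsto\langle z,u\rangle[v,w]+\langle z,v\rangle[w,u]+\langle z,w\rangle[u,v]\qquad(z\in H).
$$
If $g=2$, then $\operatorname{Gr}^W\mathfrak u_S$ is generated by $V_{[2,2]}$ in weight $-2$, by Watanabe [W, Thm. 1].

The kernel of $\operatorname{Gr}^W\mathfrak g_{S,D}\to\operatorname{Gr}^W\mathfrak g_S$ comes from a surface braid group. It is generated by finitely many copies of $H$ and of the trivial module, in negative weights. In particular each $\mathcal G_{S,D}/W_{-n}$ is finite dimensional.

**(B) Relative weight filtrations** [H08, Thm. 8.3, Props. 8.4, 8.6]. Let $N$ be the logarithm of the product of the Dehn twists on the curves of $\gamma$. On each of $\mathfrak g_{S,D}$ and $\mathfrak p$ there is a unique filtration $M_\bullet=M_\bullet^\gamma$ that satisfies $NM_k\subseteq M_{k-2}$ and induces on $\operatorname{Gr}^W_j$ the monodromy filtration of $N$ centered at $j$. It is compatible with brackets. There are Lie algebra isomorphisms
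$$
\mathfrak g\cong\prod\operatorname{Gr}^M_k\operatorname{Gr}^W_j\mathfrak g,\qquad
\mathfrak p\cong\prod\operatorname{Gr}^M_k\operatorname{Gr}^W_j\mathfrak p
$$
that split both filtrations and respect the action of $\mathfrak g$ on $\mathfrak p$. For a mapping class $\phi$ we have $M^{\phi(\gamma)}_\bullet=\phi\cdot M^\gamma_\bullet$. If $\sigma\subseteq\gamma$ spans the same subspace of $H$ as $\gamma$, then $M^\sigma_\bullet=M^\gamma_\bullet$.

The subgroup $M_0\mathcal G_{S,D}$ has Lie algebra $M_0\mathfrak g_{S,D}$. It is an extension of the parabolic subgroup of $\mathrm{Sp}(H)$ stabilizing the span of $\gamma$ by $\exp M_0\mathfrak u_{S,D}$. In particular, it is connected.

**(C) Handlebody groups** [H08, Thm. 10.3, Cor. 10.4], [G]. If $\gamma$ is a pants decomposition of $(S,x)$, then $\Gamma\cap M_0\mathcal G$ is the handlebody group, which equals $P_\gamma$. Its inclusion into $M_0\mathcal G$ descends to a homomorphism
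$$
\operatorname{Aut}(\pi/K_\gamma)\to M_0\mathcal G/M_{-1}\mathcal G .
$$

### 2.2 The Bigrading

Choose a maximal tree in the dual graph of $\gamma$, and let $\sigma=\{c_1,\dots,c_r\}$ consist of the curves dual to the remaining edges. Then $S-\bigcup c_i$ is connected, $K_\sigma=K_\gamma$, and $M_\bullet^\sigma=M_\bullet^\gamma$ by (B). We may therefore assume that all curve systems are non-separating. Any two of the same rank then differ by an element of $\Gamma_{S,D}$. The same reduction shows that (C) holds for every curve system of rank $g$.

Choose an integral symplectic basis with $\langle a_i,b_j\rangle=\delta_{ij}$ and $b_i=[c_i]$ for $i\le r$. Write
$$
H=A\oplus H'\oplus B,
$$
where $A$ is spanned by $a_1,\dots,a_r$, $B$ by $b_1,\dots,b_r$, and $H'$ by the other basis vectors. Identify $S^2H$ with $\mathfrak{sp}(H)$ by $(uv)(z)=\langle z,u\rangle v+\langle z,v\rangle u$.

Let $\xi\in\mathfrak{sp}(H)$ act as $1,0,-1$ on $A,H',B$ respectively. It is the semisimple element of an $\mathfrak{sl}_2$-triple whose lowering operator is the image of $N$, a multiple of $\sum_{i\le r}b_i^2$. So $N$ is injective on every positive eigenspace of $\xi$ in a finite dimensional $\mathfrak{sp}(H)$-module.

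Put $\mathfrak h_m=\operatorname{Gr}^W_{-m}\mathfrak g$ and $\mathfrak h=\bigoplus_m\mathfrak h_m$. Let $\mathfrak h_m^k$ be the $(m+k)$-eigenspace of $\xi$ in $\mathfrak h_m$, and put $\mathfrak h^k=\bigoplus_m\mathfrak h_m^k$. Then
$$
\mathfrak h_m^k\cong\operatorname{Gr}^M_k\operatorname{Gr}^W_{-m}\mathfrak g .
$$
We call $m$ the *degree* and $k$ the *level*. The same notation applies to $\mathfrak P$, where $A,H',B$ have levels $0,-1,-2$.

Denote the kernel of $\mathfrak g\to\operatorname{Der}\mathfrak p$ by $\mathfrak k$, and put $\mathcal K=\exp\mathfrak k\subseteq\mathcal U$. Under the splitting in (B), $\mathfrak k$ is the product of the spaces $\mathfrak k_m^k=\ker(\mathfrak h_m^k\to\operatorname{Der}\mathfrak P)$. Denote the image of $\mathfrak h$ in $\operatorname{Der}\mathfrak P$ by $\bar{\mathfrak h}$.

**Lemma 2.1.** *The group $M_0\mathcal G_{S,D}$ is the inverse image of $M_0\mathcal G_S$.*

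*Proof.* The map $f:\mathfrak g_{S,D}\to\mathfrak g_S$ preserves $W_\bullet$ and commutes with $N$. So $(u,v)\mapsto(u,v+f(u))$ preserves the unique relative weight filtration of the direct sum. Hence $f$ preserves $M_\bullet$.

By (A), the kernel of $\operatorname{Gr}^Wf$ is generated in levels $\le0$. Thus $f$ is an isomorphism on $\operatorname{Gr}^M_k\operatorname{Gr}^W_j$ whenever $k>0$, and so $\mathfrak g_{S,D}/M_0\cong\mathfrak g_S/M_0$. The two groups in the statement therefore have the same Lie algebra, and both are connected. $\square$

## 3. The Free Quotient of a Curve System

In this section $D=\{x\}$ and the rank is arbitrary. The first lemma is [H08, Prop. 9.4] when $r=g$. The relation it expresses between the top level and the dual graph is familiar from degenerations of curves (cf. [AMO], [BD]). We include a short proof.

**Lemma 3.1.** *The Lie algebra $\mathfrak p/M_{-1}\mathfrak p$ is the Malcev Lie algebra of $\pi/K_\gamma$. Consequently, $M_{-1}\mathfrak p$ is the closed ideal generated by $\log K_\gamma$, and $K_\gamma=\pi\cap\exp M_{-1}\mathfrak p$.*

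*Proof.* We have $\mathfrak p=M_0\mathfrak p$. Since $\theta$ has level $-2$, we also have $\mathfrak P^0=\mathbb L(A)$. So $M_{-1}\mathfrak p$ is an ideal, and the quotient is free pronilpotent on $A$.

The eigenvalues of $\xi$ on $\mathfrak P^0$ are positive, so $N:\operatorname{Gr}^M_0\mathfrak p\to\operatorname{Gr}^M_{-2}\mathfrak p$ is injective. A loop $\alpha$ disjoint from $\gamma$ is fixed by the twists. Hence $N\log\alpha=0$, which forces $\log\alpha\in M_{-1}\mathfrak p$.

Such loops normally generate $K_\gamma$. We obtain a surjection from the Malcev Lie algebra of $\pi/K_\gamma$ to $\mathfrak p/M_{-1}\mathfrak p$. Both are free of rank $r$, so it is an isomorphism. The last assertion holds because a free group injects into its Malcev completion. $\square$

Let $\mathcal Q_\gamma$ be the stabilizer of $M_{-1}\mathfrak p$ in $\mathcal G$.

**Proposition 3.2.** *We have $\Gamma\cap\mathcal Q_\gamma=P_\gamma$ and $\mathcal Q_\gamma=M_0\mathcal G\cdot\mathcal K$.*

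*Proof.* The first equality follows from Lemma 3.1. It is clear that $M_0\mathcal G\cdot\mathcal K\subseteq\mathcal Q_\gamma$.

Conversely, an element of $\mathcal Q_\gamma$ preserves $M_{-1}H=B^\perp$. After multiplying it by an element of $M_0\mathcal G$, we may assume that it is $\exp X$ with $X\in\mathfrak u$. Then $X$ preserves $M_{-1}\mathfrak p$, and so does each of its bihomogeneous components. It remains to show that a derivation $\delta$ of $\mathfrak P$ of level $k>0$ that preserves $\mathfrak P^{<0}$ is zero.

Comparing levels shows that $\delta$ kills $A$ and $H'$, and that it kills $B$ unless $k=1$. If $k=1$, applying $\delta$ to the relation $\theta=0$ gives
$$
\sum_{i\le r}[a_i,\delta b_i]=0\quad\text{in }\mathfrak P^{-1}.
$$
Now $\mathfrak P^{-1}$ is the part of $\mathbb L(A\oplus H')$ that is linear in $H'$. This is the free module on $H'$ over the tensor algebra of $A$. Hence each $\delta b_i$ vanishes. $\square$

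**Corollary 3.3.** *Two curve systems $\gamma,\gamma'$ define the same relative weight filtration of $\mathfrak p$ if and only if $K_\gamma=K_{\gamma'}$.*

*Proof.* The filtration determines $K_\gamma$ by Lemma 3.1. Conversely, if the kernels agree, then so do the ranks, and $\gamma'=\phi(\gamma)$ for some $\phi\in\Gamma$. This $\phi$ lies in $P_\gamma\subseteq M_0\mathcal G\cdot\mathcal K$, so it preserves $M_\bullet^\gamma\mathfrak p$. $\square$

## 4. The Kernel of the Johnson Homomorphism

To pass from $\mathfrak p$ to $\mathfrak g$, we need to remove $\mathcal K$ from Proposition 3.2.

**Theorem 4.1.** *Suppose that $g\ge3$. If $V_\lambda$ occurs in $\operatorname{Gr}^W_{-m}\mathfrak k$, then $\lambda_1+\dots+\lambda_{g-2}\le m$. Equivalently, $\mathfrak k\subseteq M_0^\gamma\mathfrak g$ for every curve system $\gamma$ of rank at most $g-2$.*

The two statements are equivalent because the largest eigenvalue of $\xi$ on $V_\lambda$ is $\lambda_1+\dots+\lambda_r$. For the rest of this section $r=g-2$. Thus $H'=H_{g-1}\oplus H_g$, where $H_j$ is spanned by $a_j$ and $b_j$. We will construct a copy of $\mathbb L(A)\otimes H'$ in $\mathfrak h^1$ that acts faithfully on $\mathfrak P$, and then show that it is all of $\mathfrak h^1$.

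### 4.1 Handle Slides

Put $A^+=A\oplus\mathbb Qa_{g-1}$ and $\bar A=A^+\oplus\mathbb Qa_g$. For $a$ in the span of the $a_i$ with $i\ne j$, set
$$
\kappa_j(a)=a_j\wedge a\wedge b_j\in\mathfrak h_1 .
$$
This element takes $a_j$ to $[a_j,a]$ and kills the other $a_i$.

**Lemma 4.2.** *There is a linear map $\nu:\mathbb L(A^+)\to\mathfrak h$ such that, for all $a\in A^+$ and $w\in\mathbb L(A^+)$:*

1. *$\nu(a)=ab_g$ and $\nu([a,w])=[\kappa_g(a),\nu(w)]$;*
2. *$\nu(w)$ takes $a_g$ to $w$ and kills $A^+$;*
3. *$[ab_g,\nu(w)]=0$.*

*Moreover, $[\kappa_{g-1}(A),\kappa_g(A)]=0$.*

*Proof.* Take a curve system of rank $g$ with classes $b_1,\dots,b_g$. Let $F$ be its free quotient, with a basis $y_1,\dots,y_g$ lifting $a_1,\dots,a_g$. Let $\mathcal Z$ be its group $M_0\mathcal G/M_{-1}\mathcal G$.

The graded Lie algebra $\mathfrak z=\operatorname{Gr}^W\operatorname{Lie}\mathcal Z$ is the subalgebra of $\mathfrak h$ of level zero for this curve system. We have $\mathcal Z/W_{-1}=\mathrm{GL}(\bar A)$, and $\mathfrak z_1=\Lambda^2\bar A\otimes\bar A^*$ acts faithfully on $\mathbb L(\bar A)$. By (C) and Lemma 3.1, there is a homomorphism $\operatorname{Aut}F\to\mathcal Z$ compatible with the actions on the Malcev Lie algebra of $F$. Automorphisms that act trivially on homology map into $W_{-1}\mathcal Z$.

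Put $F'=\langle y_1,\dots,y_{g-1}\rangle$. For $u\in F'$ and $i\neq j$, define automorphisms
$$
s(u):y_g\mapsto y_gu,\qquad \chi_{ij}:y_j\mapsto y_i^{-1}y_jy_i,
$$
each fixing the other generators. The class of $\chi_{ij}$ in $\mathfrak z_1$ is $\kappa_j(a_i)$, since the two act in the same way on $\mathbb L(\bar A)$. For $i,i'\le g-2$, the automorphisms $\chi_{i,g-1}$ and $\chi_{i'g}$ commute. This proves the last assertion.

The map $s$ is a homomorphism, and $\chi_{ig}s(u)\chi_{ig}^{-1}=s(y_iuy_i^{-1})$. Writing $(u,v)=uvu^{-1}v^{-1}$, we get
$$
(\chi_{ig},s(u))=s((y_i,u)).\tag{4.1}
$$
Now $s(L^2F')$ maps into $W_{-1}\mathcal Z$, and $L^{m+2}F'$ is normally generated by the $(y_i,u)$ with $u\in L^{m+1}F'$. By (4.1) and induction, $s(L^{m+1}F')$ maps into $W_{-m}\mathcal Z$ for all $m\ge1$. Passing to graded quotients defines $\nu:\mathbb L_{m+1}(A^+)\to\mathfrak z_m$ for $m\ge1$. On $A^+$, put $\nu(a)=ab_g$.

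Assertion (2) follows from the definition of $s$. Assertion (1) follows from (4.1) when $w$ has length at least $2$. When $w$ has length $1$, both sides lie in $\mathfrak z_1$, take $a_g$ to $[a,w]$, and kill $A^+$, so they are equal.

Assertion (3) is clear in length $1$. For $u\in L^{m+1}F'$ with $m\ge1$, we have $y_iuy_i^{-1}\equiv u$ modulo $L^{m+2}F'$. So conjugation by $s(y_i)$ fixes the corresponding $\nu(w)$. This conjugation acts on $\mathfrak z_m$ as the exponential of the nilpotent operator $\operatorname{ad}(a_ib_g)$, which therefore kills $\nu(w)$. $\square$

By (1), the map $\nu$ is $\mathfrak{gl}(A^+)$-equivariant.

### 4.2 Two Spare Handles

Suppose that $w\in\mathbb L(A)$. The group $\mathrm{SL}(H_{g-1})\times\mathrm{SL}(H_g)$ fixes $\kappa_g(A)$. By Lemma 4.2(1), $\nu(w)$ is therefore killed by $b_{g-1}^2$ and has the same weight as $b_g$ for the diagonal torus of $\mathrm{Sp}(H')$. By Lemma 4.2(3), it is also killed by $a_{g-1}b_g$.

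These two elements are the simple root vectors of $\mathfrak{sp}(H')$ for the flag $\mathbb Qb_g\subset\mathbb Qb_g\oplus\mathbb Qb_{g-1}$. So $\nu(w)$, if non-zero, is a highest weight vector of a copy of $H'$. We obtain a $\mathrm{GL}(A)\times\mathrm{Sp}(H')$-equivariant map
$$
\nu:\mathbb L(A)\otimes H'\to\mathfrak h^1,\qquad \nu(w,b_g)=\nu(w).
$$
Denote its image by $\mathfrak n^1$.

Apply $\mathrm{SL}(H_g)$, and the interchange of $H_{g-1}$ with $H_g$, to Lemma 4.2(1). For $a\in A$, $j\in\{g-1,g\}$ and $h\in H_j$, this gives
$$
\nu(a,h)=ah,\qquad \nu([a,w],h)=[\kappa_j(a),\nu(w,h)].\tag{4.2}
$$
So $\nu(\mathbb L(A),H_j)$ lies in the subalgebra $\mathfrak r_j$ generated by $AH_j$ and $\kappa_j(A)$. The spaces $A\oplus H_{g-1}$ and $A\oplus H_g$ are orthogonal. Together with the last assertion of Lemma 4.2, this implies
$$
[\mathfrak r_{g-1},\mathfrak r_g]=0.\tag{4.3}
$$

Define
$$
\mathfrak m=\{X\in\mathfrak h^0:[X,\mathfrak n^1]\subseteq\mathfrak n^1\}.
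$$
This is an $\mathrm{Sp}(H')$-stable subalgebra containing $\mathfrak h_0^0=\mathfrak{gl}(A)\oplus\mathfrak{sp}(H')$. By (4.2) and (4.3), it also contains $\kappa_g(A)$.

The next lemma is the main step. The second handle plays the part of the spare index in computations with Steinberg relations.

**Lemma 4.3.** *We have $[BH',\mathfrak n^1]\subseteq\mathfrak m$.*

*Proof.* Fix $b\in B$ and $w\in\mathbb L(A)$. For $h,h'\in H'$ put
$$
Y(h,h')=[bh,\nu(w,h')]\in\mathfrak h^0.
$$

We first consider $Y(a_{g-1},b_g)$. The element $ba_{g-1}$ lies in $\mathfrak{gl}(A^+)$. By equivariance, $Y(a_{g-1},b_g)=\nu(w_1)$, where $w_1\in\mathbb L(A^+)$ is linear in $a_{g-1}$. Such a $w_1$ is a linear combination of elements
$$
[v_1,[v_2,\dots,[v_l,a_{g-1}]\dots]],\qquad v_i\in A,\ l\ge0.
$$
By Lemma 4.2(1), $\nu(w_1)$ is the same combination of the elements
$$
\operatorname{ad}\kappa_g(v_1)\cdots\operatorname{ad}\kappa_g(v_l)\,(a_{g-1}b_g).
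$$
These lie in $\mathfrak m$, because $\kappa_g(A)$ and $a_{g-1}b_g\in\mathfrak{sp}(H')$ do.

Thus the $\mathrm{Sp}(H')$-equivariant map $Y:H'\otimes H'\to\mathfrak h^0/\mathfrak m$ kills $a_{g-1}\otimes b_g$. The kernel of the pairing on $H'\otimes H'$ is the sum of the distinct irreducible modules $V_{[2]}$ and $V_{[1,1]}$, and this vector has a non-zero component in each. Therefore
$$
Y(h,h')\equiv\langle h,h'\rangle\,Y(a_j,b_j)\pmod{\mathfrak m}\qquad(j=g-1,g).\tag{4.4}
$$

We must show that $[Y(h,h'),\nu(w',h'')]\in\mathfrak n^1$ for all $w'$ and $h''$. By linearity, assume that $h''$ lies in one of the planes $H_{g-1},H_g$. By (4.4), we may assume that $h$ and $h'$ both lie in the other plane. Then $\nu(w,h')$ and $\nu(w',h'')$ commute by (4.3), so
$$
[[bh,\nu(w,h')],\nu(w',h'')]=[[bh,\nu(w',h'')],\nu(w,h')].
$$
Since $\langle h,h''\rangle=0$, formula (4.4) for $w'$ gives $[bh,\nu(w',h'')]\in\mathfrak m$. The right hand side therefore lies in $\mathfrak n^1$. $\square$

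### 4.3 Proof of Theorem 4.1

Let $\mathfrak n$ be the subalgebra generated by $\mathfrak n^1$. Call a subspace $V=\bigoplus_k V^k$ of $\mathfrak h$, graded by level, *good* if $[\mathfrak n,V]\subseteq V$ and $V^k\subseteq\mathfrak n$ for all $k>0$. The sum $\mathfrak s$ of all good subspaces is good.

The space $[\mathfrak s,\mathfrak s]$ is graded and $\mathfrak n$-stable. If $k+l>0$, then one of $k,l$ is positive, so $[\mathfrak s^k,\mathfrak s^l]\subseteq[\mathfrak n,\mathfrak s]\subseteq\mathfrak s$. Having positive level, this bracket lies in $\mathfrak n$. Hence $[\mathfrak s,\mathfrak s]$ is good, and $\mathfrak s$ is a subalgebra.

By Lemma 4.3, the subspace $BH'\oplus\mathfrak m\oplus\mathfrak n$ is good. So $\mathfrak s$ contains $BH'$, $\mathfrak h_0^0$ and $AH'$, which generate $\mathfrak{sp}(H)$.

It also contains $\kappa_g(a_1)$. This trivector has non-zero contraction and, since $g\ge3$, is not divisible by $\sum a_i\wedge b_i$. So it generates the module $\Lambda^3H=V_{[1]}\oplus V_{[1,1,1]}$. By (A), $\mathfrak s=\mathfrak h$. In particular,
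$$
\mathfrak h^1=\mathfrak n^1 .
$$

The kernel of $\mathbb L(A)\otimes H'\to\operatorname{Der}\mathfrak P$ is $\mathrm{Sp}(H')$-stable, so it has the form $V\otimes H'$. Lemma 4.2(2) gives $V=0$. Hence $\mathfrak k_m^1=0$ for all $m$.

Finally, suppose that $k\ge2$ and $\mathfrak k_m^{k-1}=0$. Then $BH'$ kills $\mathfrak k_m^k$. So does $[BH',BH']=S^2B$, which contains the image of $N$. But $N$ is injective on $\mathfrak h_m^k$, since $m+k>0$. Thus $\mathfrak k_m^k=0$, and by induction this holds for all $k>0$. $\square$

## 5. Parabolic Subgroups

**Theorem 5.1.** *Suppose that $\gamma$ and $\gamma'$ are curve systems on $(S,D)$ and that $\gamma$ has rank $r$. If $r\ne g-1$ or $g=2$, then*
$$
\Gamma_{S,D}\cap M_0^\gamma\mathcal G_{S,D}=P_\gamma,
$$
*and the following are equivalent:*

1. *$K_\gamma=K_{\gamma'}$;*
2. *the filtrations $M^\gamma_\bullet$ and $M^{\gamma'}_\bullet$ of $\mathfrak g_{S,D}$ are equal;*
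3. *$M_0^\gamma\mathfrak g_{S,D}=M_0^{\gamma'}\mathfrak g_{S,D}$.*

*The inclusion $\Gamma_{S,D}\cap M_0^\gamma\mathcal G_{S,D}\subseteq P_\gamma$ and the implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold in every rank.*

*Proof.* By Lemma 2.1, both sides of the displayed equality are inverse images of the corresponding subgroups of $\Gamma_S$. So it suffices to prove the equality when $D=\{x\}$. Proposition 3.2 gives $\Gamma\cap M_0\mathcal G\subseteq P_\gamma$, with equality whenever $\mathfrak k\subseteq M_0\mathfrak g$. There are three cases.

- If $r=g$, equality is (C).
- If $g\ge3$ and $r\le g-2$, then $\mathfrak k\subseteq M_0\mathfrak g$ by Theorem 4.1.
- If $g=2$ and $r\le1$, the eigenvalues of $\xi$ on $V_{[2,2]}$ are at most $2$. So $\mathfrak u_S\subseteq M_0\mathfrak g_S$ by (A). Lemma 2.1 then gives $\mathfrak k\subseteq\mathfrak u\subseteq M_0\mathfrak g$.

Assume (1). After the reduction of Section 2.2, we have $\gamma'=\phi(\gamma)$ for some $\phi\in P_\gamma$. Then $\phi$ maps into $M_0^\gamma\mathcal G_{S,D}$, so it preserves $M_\bullet^\gamma$. This gives (2), which clearly implies (3).

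Assume (3), with $r$ arbitrary. We follow the normalizer argument of [H08, Prop. 8.5]. By Lemma 2.1 we may take $D=\{x\}$. The two parabolic subalgebras of $\mathfrak{sp}(H)$ agree, so the ranks agree. Hence $\gamma'=\phi(\gamma)$ for some $\phi\in\Gamma$, and $\phi$ normalizes $M_0^\gamma\mathfrak g$.

Parabolic subgroups of $\mathrm{Sp}(H)$ are self-normalizing. So $\phi\in M_0^\gamma\mathcal G\cdot\exp X$, where $X\in\mathfrak u$ normalizes $M_0^\gamma\mathfrak g$. Under the splitting, $\xi$ lies in $M_0^\gamma\mathfrak g$ and acts on $\mathfrak h_m^k$ by $m+k$. The condition $[\xi,X]\in M_0^\gamma\mathfrak g$ therefore forces the components of $X$ of positive level to vanish. Thus $\phi\in\Gamma\cap M_0^\gamma\mathcal G\subseteq P_\gamma$, which gives (1). $\square$

Any two surjections from $\pi$ onto the same free group differ by automorphisms of the source and target, and the rank of the target is at most $g$ [GK]. So the kernel of every such surjection is some $K_\gamma$.

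**Corollary 5.2.** *If $r\ne g-1$ or $g=2$, the relative weight filtrations of $\mathfrak g_{S,D}$ defined by curve systems of rank $r$ correspond bijectively to the normal subgroups of $\pi$ with free quotient of rank $r$.* $\square$

*Remark 5.3.* The remaining case would follow from the bound $\lambda_1+\dots+\lambda_{g-1}\le m$ in Theorem 4.1. Our proof does not give this bound, since Lemma 4.3 uses two orthogonal planes in $H'$.

## 6. Mapping Classes that Preserve a Free Quotient

Let $C_r\subseteq\Gamma_{S,D}$ be the union of the groups $P_\gamma$ over all curve systems of rank $r$. Then $C_g=C$ is the set of mapping classes that extend to some handlebody. Let $d_n$ be the codimension of the Zariski closure of the image of $C_r$ in $\mathcal G_{S,D}/W_{-n-1}$. The sequence $d_n$ is non-decreasing.

**Theorem 6.1.** *If $2\le r\le g$, then $d_n\to\infty$. More precisely,*
$$
d_n\ge\Big\lfloor\frac{n+2}{4}\Big\rfloor\quad\text{when } r=2,\qquad\qquad
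\liminf_{n\to\infty} d_n^{1/n}\ge r-1\quad\text{when } r\ge3 .
$$
*Consequently, for all $m\ge0$, the Zariski closure of $C_r$ meets each coset of $W_{-m}\mathcal G_{S,D}$ in a closed subset of infinite codimension.*

The theorem fails for $r=1$, because $C_1$ contains the Torelli group.

Hain's proof counts dimensions in a single graded quotient. We work in all of $\mathcal G/W_{-n-1}$ and estimate the corank of the conjugation map.

### 6.1 The Corank of Conjugation

Fix $\gamma$ of rank $r$. A derivation of $\mathfrak P$ of level greater than $2$ is zero, and one of level $2$ is determined by its values on $B$. So
$$
\bar{\mathfrak h}^2_n\subseteq\operatorname{Hom}(B,\mathbb L_{n+1}(A))=A\otimes\mathbb L_{n+1}(A)
$$
is a polynomial $\mathrm{GL}(A)$-module of degree $n+2$. For $n=2kr-2$, let $z_k$ be the multiplicity in it of the weight $(2k,\dots,2k)$.

**Lemma 6.2.** *If $k\ge 1$ and $n=2kr-2$, then $d_n\ge z_k$.*

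*Proof.* We work over $\mathbb C$ and first take $D=\{x\}$. Let $\mathcal L$ be the subgroup of $\mathcal Q_\gamma$ whose elements act on $A\cong H/B^\perp$ with determinant $\pm1$. It contains $P_\gamma$, since $P_\gamma$ preserves a lattice in $A$. Let $G=\mathcal G/W_{-n-1}$, and let $E$ be the image of $\mathcal L$ in $G$. The image of $C_r$ lies in the closure $Z_n$ of the image of
$$
G\times E\to G,\qquad(\psi,\phi)\mapsto\psi\phi\psi^{-1}.
$$

The rank of this map at $(\psi,\phi)$ equals its rank at $(1,\phi)$. There, the image of the differential is a translate of $(1-\operatorname{Ad}\phi)\operatorname{Lie}G+\operatorname{Lie}E$. So the corank is the dimension of the cokernel of $1-\phi$ on $\operatorname{Lie}G/\operatorname{Lie}E$. This is also the dimension of the fixed space of $\phi$.

That dimension cannot increase on passing to an invariant subspace, as one sees from kernels. Nor can it increase on passing to a quotient, as one sees from cokernels. By Proposition 3.2, $\operatorname{Lie}\mathcal Q_\gamma=M_0\mathfrak g+\mathfrak k$. So $\bar{\mathfrak h}_n/M_1\cong\bar{\mathfrak h}_n^2$ is a subquotient of the $E$-module $\operatorname{Lie}G/\operatorname{Lie}E$. The group $E$ acts on it through $\mathrm{GL}(A)$.

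A diagonal matrix of determinant $\pm1$ fixes the weight space of $(2k,\dots,2k)$. The conjugates of such matrices are dense in $\{\det=\pm1\}$, and having a fixed space of dimension at least $z_k$ is a closed condition. So the corank is at least $z_k$ at every point. In characteristic zero, this implies $\operatorname{codim}Z_n\ge z_k$.

By Lemma 2.1, $\mathcal L$ contains the kernel of $\mathcal G\to\mathcal G_S$. Hence $Z_n$ is the inverse image of a closed subset of $\mathcal G_S/W_{-n-1}$ of the same codimension. Pulling this subset back to $\mathcal G_{S,D}/W_{-n-1}$ proves the lemma for every $D$. $\square$

### 6.2 Weight Multiplicities

**Lemma 6.3.** *If $r\ge3$ and $n=2kr-2$, then*
$$
z_k\ge(n+3)^{-r(r-1)/2}\dim\mathbb L_{n+1}(\mathbb Q^{r-1}).
$$

*Proof.* Choose a signed permutation $\tau\in\mathrm{Sp}(H)$ of the basis that fixes $a_i,b_i$ for $i<r$ and takes $b_g$ to $a_r$. By Lemma 4.2, the map $w\mapsto \tau\cdot\nu(w)$ embeds $\mathbb L_{n+1}(a_1,\dots,a_{r-1})$ in $\bar{\mathfrak h}_n$. On its image $\xi$ acts by $n+2$, so the image lies in $\bar{\mathfrak h}_n^2$.

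Every irreducible polynomial $\mathrm{GL}_r$-module of degree $n+2=2kr$ contains the weight $(2k,\dots,2k)$. Counting Gelfand–Tsetlin patterns shows that its dimension is at most $(n+3)^{r(r-1)/2}$. The bound follows. $\square$

In rank $2$ we evaluate derivations in $\mathfrak{so}_3$. This is the standard weight system construction (cf. [K]).

**Lemma 6.4.** *If $r=2$, then $z_k\ge k$.*

*Proof.* For $u,v\in H$, define $\delta_{u,v}\in\operatorname{Hom}(H,\mathfrak P_3)$ by
$$
\delta_{u,v}(z)=\big[[u,v],\langle z,v\rangle u-\langle z,u\rangle v\big].
$$
The twist about the boundary of the first handle conjugates the two generators of that handle by their commutator, and fixes the other generators. Its leading term is $\pm\delta_{a_1,b_1}$ (cf. [M]), so $\delta_{a_1,b_1}\in\bar{\mathfrak h}_2$. By equivariance and scaling, $\delta_{u,v}\in\bar{\mathfrak h}_2$ whenever $\langle u,v\rangle\ne0$. By Zariski density, this holds for all $u,v$. In particular $e=\delta_{a_1,a_2}$ lies in $\bar{\mathfrak h}_2^2$. Its values on $B$ are
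$$
e_1:=e(b_1)=[a_2,[a_2,a_1]],\qquad e_2:=e(b_2)=[a_1,[a_1,a_2]].
$$

Evaluate elements of $\mathbb L(a_1,a_2)$ at vectors $u_1,u_2\in\mathbb Q^3$, with the cross product as bracket. Put
$$
t_1=u_1\cdot u_1,\quad t_2=u_1\cdot u_2,\quad t_3=u_2\cdot u_2,\quad\Delta=t_1t_3-t_2^2,
$$
and let $R=\mathbb Q[t_1,t_2,t_3]$. Call $\Phi\in R$ a *potential* of $\delta\in\bar{\mathfrak h}^2$ if, for $i=1,2$, the element $\delta(b_i)$ evaluates to the gradient $\nabla_i\Phi$ with respect to $u_i$. The vector triple product formula shows that $e$ has potential $-\Delta/2$.

Suppose that $\delta$ has potential $\Phi$, and put $w_i=\delta(b_i)$. Let $f\in S^2B$ be given by $f(a_i)=\sum_jf_{ij}b_j$, where $(f_{ij})$ is any symmetric $2\times2$ matrix. Write $d_iw(\eta)$ for the derivative of $w$ with respect to $a_i$ in the direction $\eta$. Then
$$
[f,e](a_i)=-\sum_jf_{ij}e_j,\qquad [f,e](b_l)=\sum_{i,j}f_{ij}\,d_ie_l(b_j),
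$$
and therefore
$$
[[f,e],\delta](b_l)=-\sum_{i,j}f_{ij}\big(d_iw_l(e_j)+d_ie_l(w_j)\big).
$$
By the product rule, $[[f,e],\delta]\in\bar{\mathfrak h}^2$ has potential
$$
\tfrac12\sum_{i,j}f_{ij}\,\nabla_i\Phi\cdot\nabla_j\Delta
=2\Delta\,(f_{11}\partial_1\Phi+f_{12}\partial_2\Phi+f_{22}\partial_3\Phi).
$$
Here $\partial_i=\partial/\partial t_i$, and we have used $u_i\cdot\nabla_j\Delta=2\Delta\,\delta_{ij}$. So the space of potentials contains $\Delta$ and is stable under the three operators $\Delta\partial_i$.

Let $R_d$ be the part of $R$ of degree $d$ in the $t_i$. We claim that the partial derivatives of the elements of $\Delta R_d$ span $R_{d+1}$. Their span contains each $\Psi\in\Delta R_{d-1}$, because $\sum_i\partial_i(t_i\Psi)=(d+4)\Psi$. It therefore contains $p\,\partial_i\Delta=\partial_i(p\Delta)-\Delta\,\partial_ip$ for all $p\in R_d$, and these elements span $R_{d+1}$. By induction on $d$, every element of $\Delta R$ is a potential.

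The $k$ polynomials
$$
\Delta\,(t_1t_3)^j\,t_2^{2k-2-2j},\qquad 0\le j<k,
$$
are linearly independent and have bidegree $(2k,2k)$ in $(u_1,u_2)$. Choose derivations with these potentials and project them to the weight space of $(2k,2k)$. The projections have the same potentials, so they are linearly independent. $\square$

*Proof of Theorem 6.1.* The bounds follow from Lemmas 6.2–6.4, the monotonicity of $d_n$, and Witt's estimate $\dim\mathbb L_n(\mathbb Q^{r-1})\sim(r-1)^n/n$ for $r\ge3$. Modulo $W_{-n-1}$, the closure of $C_r$ meets a coset of $W_{-m}\mathcal G_{S,D}$ in codimension at least $d_n-\dim\mathcal G_{S,D}/W_{-m}$. This tends to infinity. $\square$

We finish with a consequence for the discrete group. Let $J_m\subseteq\Gamma$ be the kernel of the action on $\pi/L^{m+1}\pi$.

**Corollary 6.5.** *Suppose that $2\le r\le g$. Every coset in $\Gamma$ of every $J_m$ contains a coset of some $J_n$ that is disjoint from $C_r$. If the given coset lies in the Torelli group, then no non-zero power of an element of the smaller coset lies in $C_r$.*

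*Proof.* We may take $m\ge1$. The group $J_m$ contains $L^mT$, whose Zariski closure $L^m\mathcal U$ has finite codimension in $\mathcal G$. Choose $n\ge m$ so that the set $Z_n$ of Lemma 6.2 has larger codimension. The given coset then contains an element $\psi$ whose image lies outside $Z_n$.

The set $Z_n$ is stable under multiplication by $\mathcal K$, and $J_{n+1}\subseteq\mathcal K\cdot W_{-n-1}\mathcal G$ by strictness. So $\psi J_{n+1}$ is disjoint from $C_r$.

A prounipotent element lies in the Zariski closure of the group generated by any of its non-zero powers. Hence a Torelli element with a non-zero power in $P_\gamma$ lies in $\Gamma\cap\mathcal Q_\gamma=P_\gamma$. This proves the second assertion. $\square$
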